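\documentclass[11pt, oneside, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The structure of large cocliques in the Kneser graph on chambers of PG$(n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\section*{Abstract}
\end{center}

Let $\Gamma$ be the Kneser graph on the chambers of $\PG(n-1,q)$. Its largest independent sets have density about $q^{-n/2}$. We describe all independent sets down to roughly the square of this density. For every $n$ and $q$, each independent set lies in an explicit one, built from at most $n/2$ points and hyperplanes, apart from a part of density $O(nq^{2-n}\log q)$. For each fixed $q$ this error is best possible up to a constant factor. As an application, we determine the largest independent sets of the Kneser graph on flags of type $J$, over every finite field, whenever $J$ contains a dimension at distance at least $\log_q n+O(1)$ from $0$ and $n$. The threshold $\log_q n$ cannot be lowered.

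\textbf{Keywords:} $q$-analog of generalized Kneser graph, independent set, Erd\H{o}s--Ko--Rado theorem, flag\\
\textbf{MSC (2020):} 05C69, 51E20, 05D05

\section{Introduction}

Let $V=\mathbb F_q^n$ with $n\ge3$. All dimensions are vector space dimensions. A \emph{chamber} $x$ is a chain $x_1\subset\dots\subset x_{n-1}$ of subspaces with $\dim x_i=i$, and we put $x_0=0$ and $x_n=V$. Chambers $x$ and $y$ are \emph{opposite} if $x_i\cap y_{n-i}=0$ for all $i$. This is the adjacency relation of the \emph{Kneser graph on chambers} $\Gamma$. The \emph{density} $\mu(M)$ of a set $M$ of chambers is the proportion of all chambers that it contains.

For $n=4$, Heering and Metsch \cite{HM} found the three largest sizes of maximal independent sets of $\Gamma$ and, for $q\ge7$, their structure. In higher dimension, research has centred on the largest sets. For even $n$ their size was found in \cite{DMM} and, for large $q$, their structure in \cite{HLM}. The case $n=5$ is treated for large $q$ in \cite{H1}. We ask what all large independent sets look like, for all $n$ and $q$. For families of sets, such a description is due to Dinur and Friedgut \cite{DF}, and for families of subspaces to Ihringer and Kupavskii \cite{IK}.

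Put $h=\lfloor n/2\rfloor$. For a point $P$, a hyperplane $H$ and $0\le k\le n$, let
\[
S_k(P)=\{x: P\subseteq x_k\},\qquad S_k(H)=\{x: x_{n-k}\subseteq H\}.
\]
If $X$ is a point or a hyperplane and $1\le j\le h$, we call $S=S_j(X)$ the \emph{star} with \emph{center} $X$ and \emph{level} $j$, and we write $S^*=S_{n-j}(X)$. Given $m\ge0$ stars $S_1,\dots,S_m$ of strictly increasing levels, their \emph{cascade} is
\[
S_1\cup(S_2\cap S_1^*)\cup\dots\cup(S_m\cap S_1^*\cap\dots\cap S_{m-1}^*).
\]
Every cascade is independent. Put $\eta=q^{2h+2-2n}$, so that $\eta=q^{2-n}$ for even $n$ and $\eta=q^{1-n}$ for odd $n$. Logarithms without a subscript are to base $2$.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that the following holds for all $n\ge3$, all $q$ and every independent set $M$ of $\Gamma$.
\begin{enumerate}[\rm (a)]
\item There is a cascade $\mathcal C$ with $\mu(M\setminus\mathcal C)\le C\eta n\log q$.
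\item If $\mu(M)>C\eta n\log q$, then the group of collineations preserving $M$ fixes a point or a hyperplane.
\end{enumerate}
\end{theorem}

For every fixed $q$, the bound in (a) is sharp up to a constant factor (Example \ref{E:chain}). For every fixed $n\ge5$, it is sharp up to a factor $O(\log q)$ (Example \ref{E:plane}). Motivated by Tits' center conjecture, the authors of \cite{DHMM} ask down to which size a maximal set of pairwise non-opposite chambers of a finite building must have a center. Part (b) gives such a bound in type $A$.

Because Theorem \ref{T:main} reaches so far below the independence number, it also applies to partial flags. Let $\emptyset\ne J\subseteq\{1,\dots,n-1\}$. The vertices of $\Gamma_J$ are the flags $(x_j)_{j\in J}$ of type $J$. Two flags are adjacent if they are in \emph{general position}, that is, if $x_i\cap y_k=0$ or $x_i+y_k=V$ for all $i,k\in J$. The Erd\H{o}s--Ko--Rado problem for $\Gamma_J$ has been solved for single subspaces \cite{Hs,FW}, for $J=\{1,n-1\}$ \cite{BBG}, for some types with $n=5,7$ \cite{BB,BBS,MW}, and for $J=\{h,h+1\}$ with $n$ odd and $q$ large \cite{H2}.

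Let $a$ be the largest element of $J\cup\{0\}$ with $a\le n/2$, let $b$ be the smallest element of $J\cup\{n\}$ with $b\ge n/2$, and put $c=\max(a,n-b)$. With $[k]=(q^k-1)/(q-1)$, define
\[
d(J)=\frac{[c]}{[n]}\quad\text{if }a+b\ne n,\qquad
d(J)=\sum_{m=2a}^n\frac{[a]}{[m]}\prod_{k=m+1}^n\frac{q^a[k-2a]}{[k]}\quad\text{if }a+b=n.
\]

\begin{theorem}\label{T:flags}
There is an absolute constant $C$ such that the following holds for all $n\ge3$, $q$ and $J$.
\begin{enumerate}[\rm (a)]
\item Every independent set of $\Gamma_J$ has density at most $C(q^{c-n}+\eta n\log q)$.
\item If $q^{c-2}\ge Cn\log q$, then the largest independent sets of $\Gamma_J$ have density $d(J)$, and they are exactly the standard sets of Example \ref{E:standard}.
\item If $1,n-1\in J$, $c\ge2$ and $n>8q^{c-1}+1$, then $\Gamma_J$ has an independent set of density greater than $d(J)$.
\end{enumerate}
\end{theorem}

So the two middle dimensions $a,b$ decide the problem when $c\ge\log_qn+O(1)$, and in general they do not for smaller $c$. We do not determine the exact independence number below this threshold. For fixed $q$ and $1,n-1\in J$, however, part (a) gives its order of magnitude for all $c$.

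The proof begins with the eigenvalues of $\Gamma$. They force a certain function of degree one in the hyperplanes to be large on $M$. We cut $M$ into $O(n\log q)$ pieces, on each of which a second function, of degree one in the points, is large too. The product of the two functions is small unless the piece concentrates on one point or hyperplane. The use of fourth moments to find such concentration goes back to \cite{FKN} and, for Grassmann graphs, to \cite{KMS}. It is combined with eigenvalues to solve intersection problems in \cite{EKL}. The only outside result we need, beyond standard representation theory, is the spectrum of $\Gamma$.

\section{Preliminary results}

\begin{notation}\rm
\begin{enumerate}[1.]
\item We write $s\lesssim t$ if $s$ is at most an absolute constant times $t$.
\item We put $p_k=[k]/[n]=\mu(S_k(X))$. We freely use $[k]/[m]\le q^{k-m}$ for $k\le m$, $p_k\ge q^{k-n}/2$ for $k\ge1$, $p_{k+1}\ge qp_k$, and $q^{1-n}\le\eta$.
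\item The sets $Z_k(X)=S_k(X)\setminus S_{k-1}(X)$, $1\le k\le n$, are the orbits on chambers of the stabilizer of $X$ in $\GL(V)$. For $k\le h$ we call $Z_k(X)$ the \emph{shell} with center $X$ and level $k$.
\item For real functions on chambers, $\ip fg$ is the average of $fg$ and $\|f\|_\Delta^2=\ip ff$. The operator $A$ is the adjacency matrix of $\Gamma$ divided by the valency. The operator $E_X$ averages over the stabilizer of $X$.
\item For functions on points, on hyperplanes, or on pairs of these, $u\cdot v$ and $\|u\|$ are the standard inner product and norm. Such a function is \emph{balanced} if its values sum to zero.
\end{enumerate}
\end{notation}

For a function $u$ on points put $Nu(H)=\sum_{P\subseteq H}u(P)$, and define $N$ dually for functions on hyperplanes. If $u$ is balanced, then so is $Nu$. Counting hyperplanes gives, for balanced $u$ and a subspace $W$ of codimension $i$,
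\begin{equation}\label{eq:N}
NNu=q^{n-2}u,\qquad \|Nu\|=q^{(n-2)/2}\|u\|,\qquad \sum_{H\supseteq W}Nu(H)=q^{i-1}\sum_{P\subseteq W}u(P).
\end{equation}

The balanced functions on points form an absolutely irreducible $\GL(V)$-module $U$. By \eqref{eq:N}, the balanced functions on hyperplanes form an isomorphic module. Among the functions on chambers, let $L_0$ be the constants, $L_1$ the $U$-isotypic component, and $L_2=(L_0+L_1)^\perp$. We write $f=f^{(0)}+f^{(1)}+f^{(2)}$ accordingly. The operators $A$ and $E_X$ preserve each $L_i$. By Frobenius reciprocity, $E_X$ vanishes on $L_2$ and has rank one on $U$. The operator $\sum_PE_P$ comes from the center of the group algebra, so it is a scalar on $L_1$. Taking its trace on $U$ gives
\begin{equation}\label{eq:proj}
f^{(1)}=\Bigl(1-\frac1{[n]}\Bigr)\sum_P\bigl(E_Pf-f^{(0)}\bigr).
\end{equation}

\begin{lemma}\label{L:spectrum}
We have $\|Af\|_\Delta=q^{-n/2}\|f\|_\Delta$ for $f\in L_1$, and $\|Af\|_\Delta\le q^{1-n}\|f\|_\Delta$ for $f\in L_2$. In particular, independent sets have density at most $q^{-n/2}$.
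\end{lemma}
\begin{proof}
The isotypic components are indexed by the partitions $\lambda$ of $n$, with $(n)$ for $L_0$ and $(n-1,1)$ for $L_1$. By \cite{Br}, see also \cite[Algorithm 1]{DMM}, the operator $A^2$ acts on the component $\lambda$ as $q^{\kappa(\lambda)-\binom n2}$. Here $\kappa(\lambda)=\binom n2\chi_\lambda((1\,2))/\chi_\lambda(1)$ is the sum of the contents of $\lambda$. This sum is $\binom n2-n$ for $(n-1,1)$, and at most $\binom n2-2n+2$ for every $\lambda\ne(n),(n-1,1)$. If $M$ is independent, then $\ip{\one_M}{A\one_M}=0$ yields $\mu(M)^2\le q^{-n/2}\mu(M)$.
\end{proof}

The last bound clearly holds for $n=2$ as well.

\begin{lemma}\label{L:A}
We have $A\one_{S_k(X)}=q^{k-n}(1-\one_{S_{n-k}(X)})$. For $Z=Z_j(X)$, the function $A\one_Z/((1-q^{-n})\mu(Z))$ equals $0$ on $S_{n-j}(X)$, equals $q/(q-1)$ on $Z_{n-j+1}(X)$, and equals $1$ elsewhere.
\end{lemma}
\begin{proof}
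By duality let $X$ be a point. If $x$ is a random chamber opposite to $y$, then $x_k$ is a uniformly random complement of $y_{n-k}$. It contains a given point outside $y_{n-k}$ with probability $[k]/([n]-[n-k])=q^{k-n}$. The second claim follows by subtraction, since $\mu(Z)=q^{j-1}/[n]$.
\end{proof}

\begin{lemma}\label{L:overlap}
Let $X\ne X'$ be points or hyperplanes, and let $Y$ be a set of chambers that is invariant under the stabilizer of $X'$. Then $\mu(Y\cap S_k(X))\le q^{k+1-n}\mu(Y)$ for $1\le k\le n-1$.
\end{lemma}
\begin{proof}
The orbit of $X$ under this stabilizer has at least $[n-1]$ elements $X''$. They all give the same value of $\mu(Y\cap S_k(X''))$, and a chamber lies in at most $[k]$ of the sets $S_k(X'')$.
\end{proof}

\begin{lemma}\label{L:star}
If $g$ is supported on the star $S=S_j(X)$, then $\|(g-E_Xg)^{(1)}\|_\Delta^2\le(q+1)p_j\|g\|_\Delta^2$.
\end{lemma}
\begin{proof}
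By duality let $X$ be a point. Let $\mathcal F_t$ be the space of functions that depend only on the first $t$ members of the list $x_j,x_{j+1},\dots,x_{n-1},x_{j-1},\dots,x_1$. The stabilizer of $X$ has $t+1$ orbits on flags of any given type with $t$ members, so $U$ has multiplicity $t$ in $\mathcal F_t$. Hence $L_1$ is the orthogonal sum of the modules $U_t=L_1\cap\mathcal F_t\cap\mathcal F_{t-1}^\perp\cong U$, $1\le t\le n-1$. As $\one_S\in\mathcal F_1$, we have $\one_SU_t\perp U_{t'}$ for $t<t'$.

Multiplication by $\one_S$, followed by projection onto $U_t$, is a positive semidefinite operator on $U_t$. It commutes with the stabilizer of $X$, and by transitivity on chambers its trace is $p_j([n]-1)$. The stabilizer has rank three on the points other than $X$. So the kernel of $E_X$ on $U_t$ has two irreducible constituents, of dimensions $[n-1]-1$ and $(q-1)[n-1]$. On this kernel the eigenvalues of the operator are therefore at most $p_j([n]-1)/([n-1]-1)\le(q+1)p_j$.

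It follows that $\varphi=(g-E_Xg)^{(1)}$ satisfies $\|\one_S\varphi\|_\Delta^2\le(q+1)p_j\|\varphi\|_\Delta^2$. Finally, $\|\varphi\|_\Delta^2=\ip{g-E_Xg}{\one_S\varphi}\le\|g\|_\Delta\|\one_S\varphi\|_\Delta$.
\end{proof}

\begin{lemma}\label{L:second}
For $1\le i,j\le h$ let $z_{ji}$ be a function on incident point-hyperplane pairs whose sum is zero over the pairs on any given point, and over the pairs on any given hyperplane. Put
\[
\Theta(x)=\sum_{i,j}\ \sum_{P\subseteq x_j}\ \sum_{H\supseteq x_{n-i}}z_{ji}(P,H).
\]
Then $\|\Theta\|_\Delta^2\lesssim q^n\eta\sum_{i,j}q^{i+j-2n}\|z_{ji}\|^2$.
\end{lemma}
\begin{proof}
Fix $z=z_{ji}$ and $z'=z_{j'i'}$, extended by zero to non-incident pairs. For incident pairs $(P,H)$ and $(P',H')$, consider the probability that a random chamber satisfies
\[
P\subseteq x_j,\quad P'\subseteq x_{j'},\quad x_{n-i}\subseteq H,\quad x_{n-i'}\subseteq H'.
\]
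Since $i,i',j,j'\le h$, it is zero unless $P,P'\subseteq H\cap H'$. In that case it depends only on $k=|\{P,P'\}|$ and $l=|\{H,H'\}|$, and we call it $\pi_{kl}$ (with $\pi_{22}=0$ if $n=3$). The probability thus equals
\begin{multline*}
\pi_{22}\one_{P\subseteq H',\,P'\subseteq H}+(\pi_{12}-\pi_{22})\one_{P=P'}+(\pi_{21}-\pi_{22})\one_{H=H'}\\
+(\pi_{11}-\pi_{12}-\pi_{21}+\pi_{22})\one_{P=P',\,H=H'}.
\end{multline*}
Multiply by $z(P,H)z'(P',H')$ and sum. The second and third terms contribute zero. By \eqref{eq:N} and the Cauchy--Schwarz inequality, the first contributes
\[
\pi_{22}\sum_{H,H'}\Bigl(\sum_{P\subseteq H'}z(P,H)\Bigr)\Bigl(\sum_{P'\subseteq H}z'(P',H')\Bigr)\le\pi_{22}\,q^{n-2}\|z\|\|z'\|.
\]
For $H\ne H'$, the two hyperplane conditions hold with probability at most $p_ip_{i'}$. Given them, $x_j$ and $x_{j'}$ form a uniformly random flag of $H\cap H'$. Hence $\pi_{22}\le q^{i+i'+j+j'-4n+4}$. Keeping only the conditions with the smaller indices shows that $\pi_{kl}\le\pi_{11}\le q^{\min(i,i')+\min(j,j')-2n+1}$. With $\zeta_{ji}=q^{(i+j)/2-n}\|z_{ji}\|$ we obtain
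\[
\|\Theta\|_\Delta^2\le q^{2-n}\Bigl(\sum_{i,j}q^{(i+j)/2}\zeta_{ji}\Bigr)^2+2q\sum_{i,j,i',j'}q^{-|i-i'|/2-|j-j'|/2}\zeta_{ji}\zeta_{j'i'}.
\]
Summing geometric series, this is $\lesssim(q^{2h+2-n}+q)\sum\zeta_{ji}^2$, and $q\le q^{2h+2-n}=q^n\eta$.
\end{proof}

Suppose that $a<n/2<b$. If $x$ is a flag of type $J$ and $P$ is a point of $x_b$ outside $x_a$, then the subspaces $(x_j+P)/P$ form a flag $x/P$ of $V/P$. Its type is
\[
J'=\{j\in J:j\le a\}\cup\{j-1:j\in J,\ j\ge b\}.
\]
For fixed $P$, all flags of type $J'$ arise equally often.

\begin{lemma}\label{L:quotient}
If $x/P$ and $y/P$ are in general position, then so are $x$ and $y$. If $a+b=n$, the converse holds too.
\end{lemma}
\begin{proof}
Let $i,k\in J$ with $k\ge b$. Then $x_i+y_k=V$ if and only if the images of $x_i$ and $y_k$ span $V/P$. If $i\ge b$, this is what general position means for both pairs. If $i\le a$, then also $x_i\cap y_k=0$ if and only if the images meet trivially.

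For $i,k\le a$, general position means trivial intersection for both pairs. If the images meet trivially, then $x_i\cap y_k\subseteq x_i\cap P=0$. Conversely, if $a+b=n$ and $x,y$ are in general position, then $x_a\cap y_b=0$. So the images of $x_a$ and $y_b$ meet trivially, and hence so do those of $x_i$ and $y_k$.
\end{proof}

\section{Examples}

For a star $S$ we have $S\subseteq S^*$, and no chamber of $S$ is opposite to a chamber of $S^*$. This shows that cascades are independent. The next two examples are independent sets that are far from all cascades.

\begin{example}[\cite{BBG}]\label{E:chain}\rm
Fix a chamber $F$. For $1\le i\le n-1$, let $M_i$ consist of the chambers $x$ with $x_1\subseteq F_i\subseteq x_{n-1}$ and $x_1\not\subseteq F_{i-1}$. If $x\in M_i$, $y\in M_k$ and $i\le k$, then $x_1\subseteq y_{n-1}$. So $M=\bigcup M_i$ is independent. For $n=4$ it is one of the second largest maximal independent sets in \cite{HM}. We have
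\[
\mu(M_i)=\frac{q^{i-1}[n-i]}{[n][n-1]}\ge\frac{q^{1-n}}4 .
\]
Let $n/3\le i\le2n/3$. A random chamber of $M_i$ has a prescribed point $x_1$, or a prescribed hyperplane $x_{n-1}$, with probability at most $q^{1-n/3}$. Given $x_1$ and $x_{n-1}$, it lies in a fixed star with another center with probability at most $[h-1]/[n-2]$. So each star contains a proportion $O(q^{1-n/3})$ of $M_i$. As a cascade lies in at most $h$ stars, $\mu(M\setminus\mathcal C)\gtrsim nq^{1-n}$ for every cascade $\mathcal C$ once $n$ exceeds an absolute constant.
\end{example}

\begin{example}\label{E:plane}\rm
Let $n\ge5$, fix a $3$-dimensional subspace $F$, and let $M=\{x:\dim(x_h\cap F)\ge2\}$. This set is independent and has density of order $\eta$. Fix a line $\ell$ of $F$. A star contains at most a proportion $1/q$ of the chambers with $\ell\subseteq x_h$, unless its center is a point of $\ell$. A point lies on at most $q+1$ lines of $F$, so each star contains a proportion $O(1/q)$ of $M$. If $q/n$ is large, every cascade therefore misses half of $M$.
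\end{example}

\begin{example}[Standard sets of type $J$]\label{E:standard}\rm
We define these by induction on $n$. The dual of a standard set is also called standard, so we may assume $a+b\ge n$. Fix a point $P$.
\begin{enumerate}[(a)]
\item If $a+b>n$ or $a=b$, then $\{x:P\subseteq x_a\}$ is standard.
\item If $a+b=n$ and $a<b$, and if $M'$ is a standard set of type $J'$ in $V/P$, then the following set is standard:
\[
\{x:P\subseteq x_a\}\cup\{x:P\subseteq x_b,\ P\not\subseteq x_a,\ x/P\in M'\}.
\]
\end{enumerate}
In (b) the middle dimensions of $J'$ are $a$ and $b-1$, and $d(J)=p_a+(p_b-p_a)d(J')$. By Lemma \ref{L:quotient} and induction, standard sets are independent and have density $d(J)$. For $J=\{h,h+1\}$ and $n$ odd, this is the construction of Blokhuis and Brouwer \cite{BB}.
\end{example}

\section{Independent sets that are small on every shell}

The aim of this section is Proposition \ref{P:thin}, which is the main step of the proof.

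\begin{notation}\rm
Let $G$ be a non-empty set of chambers.
\begin{enumerate}[1.]
\item Put $\alpha_k(X)=\mu(G\cap S_k(X))/\mu(G)$. Let $e_k$ and $e_k'$ be the restrictions of $\alpha_k-p_k$ to points and to hyperplanes. These functions are balanced, and counting the points of $x_k\cap H$ gives $Ne_k=q^{k-1}e'_{n-k}$.
\item Put $w_0=\sum_{j=1}^h\|e_j\|^2/p_j$ and $w=w_0+\sum_{j=1}^h\|e'_j\|^2/p_j$.
\item Put $u_j=e_j/p_j$ and $\Psi(x)=\sum_{j=1}^h\sum_{P\subseteq x_j}u_j(P)$. The average of $\Psi$ over $G$ is $w_0$.
\item Put $Q(\emptyset)=0$ and, summing over all stars $S$,
\begin{equation}\label{eq:Q}
Q(G)=\sum_S\frac{\mu(G\cap S)^2}{\mu(S)}=\mu(G)^2\Bigl(w+2\sum_{j=1}^h[j]\Bigr).
\end{equation}
\end{enumerate}
\end{notation}

\begin{lemma}\label{L:Phi}
Let $G$ be independent with $\mu(G)\ge2q^{1-n}$. Then there are balanced functions $r_1,\dots,r_h$ on points such that the following holds for $v_i=q^{1-i}Nr_i$.
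\begin{enumerate}[\rm (a)]
\item The average of $\Phi(x)=\sum_{i=1}^h\sum_{H\supseteq x_{n-i}}v_i(H)$ over $G$ is at least $1/2$.
\item $\sum_i|r_i(P)|\lesssim\alpha_h(P)+p_h$ for all $P$, and $|v_i(H)|\lesssim1$ for all $i$ and $H$.
\item $\sum_iq^{i-n}\|v_i\|^2\lesssim q^{-n}w$.
\end{enumerate}
Moreover $w\gtrsim q^{n/2}$, and in particular $\sum_{j\le h}[j]\lesssim w$.
\end{lemma}
\begin{proof}
Put $f=\one_G$ and $\mu=\mu(G)$. From $\ip f{Af}=0$ and Lemma \ref{L:spectrum} we get
\[
-\ip f{Af^{(1)}}\ge\mu^2-q^{1-n}\mu\ge\mu^2/2.
\]
For $1\le j\le n-1$ define a function on points by
\[
D_j=\frac{(q+1)e_j-qe_{j-1}-e_{j+1}}{q-1}=\frac{q(\alpha_j-\alpha_{j-1})-(\alpha_{j+1}-\alpha_j)}{q-1}.
\]
The value of $E_Pf$ on $Z_k(P)$ is $\mu[n]q^{1-k}(\alpha_k(P)-\alpha_{k-1}(P))$. Hence, up to an additive constant,
\[
E_Pf=\mu(q^n-1)\sum_{j=1}^{n-1}q^{-j}D_j(P)\one_{S_j(P)}.
\]
We have $\ip{f-\mu}{\one_{S_k(P)}}=\mu e_k(P)$. So \eqref{eq:proj} and Lemma \ref{L:A} give
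\[
-\ip f{Af^{(1)}}=(1-q^{1-n})\mu^2\sigma,\qquad\text{where }\sigma=\sum_{j=1}^{n-1}D_j\cdot e_{n-j}.
\]
Thus $\sigma\ge1/2$. Summing over ordered pairs $(i,k)$ with $1\le i,k\le n-1$, we have
\[
(q-1)\sigma=(q+1)\sum_{i+k=n}e_i\cdot e_k-q\sum_{i+k=n-1}e_i\cdot e_k-\sum_{i+k=n+1}e_i\cdot e_k.
\]
The pairs with $k>n-h$ contribute $\sum_{j<h}D_j\cdot e_{n-j}$ to $\sigma$. By symmetry, so do the pairs with $i>n-h$, and no pair is of both kinds. If $n$ is odd, the pairs $(h,h)$ and $(h+1,h+1)$ contribute non-positive terms, which we drop. Collecting the remaining pairs, we find $\sigma\le\sum_{i=1}^hr_i\cdot e_{n-i}$, where
\[
r_i=2D_i\quad(i<h),\qquad r_h=\frac{(n-2h+1)(q+1)e_h-2qe_{h-1}}{q-1}.
\]
Since $r_i$ is balanced, $r_i\cdot e_{n-i}$ is the average of $\sum_{P\subseteq x_{n-i}}r_i(P)$ over $G$. Now \eqref{eq:N} proves (a).

The numbers $\alpha_j(P)$ increase with $j$, so $\sum_{i<h}|D_i(P)|\le3\alpha_h(P)$. This gives the first part of (b). Each $r_i$ is a combination of those of $e_{i-1},e_i,e_{i+1}$ that have index at most $h$, with coefficients $O(1)$, $O(1)$, $O(1/q)$. As $|Ne_s|\le q^{s-1}$, the second part of (b) follows. By \eqref{eq:N} we also get
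\[
\sum_iq^{i-n}\|v_i\|^2=\sum_iq^{-i}\|r_i\|^2\lesssim\sum_{s\le h}q^{-s}\|e_s\|^2\le q^{-n}w,
\]
which is (c). Finally, (a) says that $\sum_iv_i\cdot e'_i\ge1/2$. By (c) and the Cauchy--Schwarz inequality, this sum is $\lesssim q^{-n/2}w$.
\end{proof}

\begin{lemma}\label{L:key}
For every $\theta>0$ there is a $\delta>0$, depending only on $\theta$, with the following property. Let $G$ be an independent set with $\mu(G)\ge\eta/\delta$, and let $\tau>0$ be such that
\begin{enumerate}[\rm (i)]
\item $Q(G')\le\tau\mu(G')$ for all $G'\subseteq G$, and
\item $\mu(G)\Psi(x)\ge\theta\tau$ for all $x\in G$.
\end{enumerate}
Then $\mu(G\cap Z)>\delta\mu(G)$ for some shell $Z$.
\end{lemma}
\begin{proof}
In this proof, implied constants may depend on $\theta$. Let $0<\varepsilon<1$ and $\delta=\varepsilon^2/9$, put $\mu=\mu(G)$, and assume that $\mu(G\cap Z)\le\delta\mu$ for all shells $Z$. We show that $1\lesssim\sqrt\varepsilon$, which is false for small $\varepsilon$. Note that Lemma \ref{L:Phi} applies, and that $p_h\le\sqrt\eta\le\sqrt{\eta/\mu}\le\varepsilon$.

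By (i) we have $\mu w\le\tau$, and averaging (ii) gives $\theta\tau\le\mu w$. In particular $\Psi\ge\theta w$ on $G$. Applying (i) to $G\cap S_j(X)$ gives $\alpha_j(X)\le\tau p_j/\mu\lesssim wp_j$. So the proportion of $G$ in a shell of level $k$ is $\lesssim\min(\delta,wp_k)\le\delta^{3/4}(wp_k)^{1/4}$. Summing over $k\le j$, we obtain
\begin{equation}\label{eq:alpha}
\alpha_j(X)\lesssim\min\bigl(wp_j,\ \delta^{3/4}(wp_j)^{1/4}\bigr)\qquad(1\le j\le h).
\end{equation}
Call $X$ \emph{big} if $\alpha_h(X)>\varepsilon$. By Lemma \ref{L:overlap}, two stars of level $h$ with distinct centers meet in a set of density at most $\eta\le\delta\mu$. If $\ell=\lceil2/\varepsilon\rceil$ elements were big, we would get $\mu\ge\ell\varepsilon\mu-\ell^2\delta\mu/2\ge3\mu/2$. So at most $2/\varepsilon$ elements are big.

\underline{Step 1.} We decompose the product
\[
\Psi(x)\Phi(x)=\sum_{i,j\le h}\ \sum_{P\subseteq x_j}\ \sum_{H\supseteq x_{n-i}}u_j(P)v_i(H).
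\]
Write $\bar u=Nu/[n-1]$ and $\vartheta=q^{n-2}/[n-1]^2\le q^{2-n}$. For balanced $u$ we have $\bar{\bar u}=\vartheta u$ and $\|\bar u\|=\sqrt\vartheta\|u\|$.

Fix $i$ and $j$. The averages of $u_j(P)v_i(H)$ over the incident pairs on a given point, and on a given hyperplane, are the functions $s=u_j\bar v_i$ and $t=\bar u_jv_i$. They have the same mean $\gamma$. Define $z_{ji}$ on incident pairs by
\[
u_j(P)v_i(H)=z_{ji}(P,H)+\frac{s(P)+t(H)}{1-\vartheta}+\gamma-\frac{\bar s(H)+\bar t(P)}{1-\vartheta}.
\]
Since $\bar{\bar s}=\gamma+\vartheta(s-\gamma)$, and likewise for $t$, the function $z_{ji}$ has the zero sums required in Lemma \ref{L:second}. It is thus an orthogonal projection of the left side, and $\|z_{ji}\|\le\|u_j\|\|v_i\|$. We have $\sum_jq^{j-n}\|u_j\|^2\le2w$. So Lemmas \ref{L:second} and \ref{L:Phi}(c) give $\|\Theta\|_\Delta^2\lesssim\eta w^2$. The average of $|\Theta|$ over $G$ is therefore at most $\|\Theta\|_\Delta/\sqrt\mu\lesssim\varepsilon w$.

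By the Cauchy--Schwarz inequality, $|\gamma|$, $|\bar s|$ and $|\bar t|$ are at most
\[
\sqrt\vartheta\,\|u_j\|\|v_i\|/[n-1]\le q^{3-3n/2}\|u_j\|\|v_i\|.
\]
Each chamber gives $[i][j]\lesssim q^{i+j-2}$ pairs $(P,H)$. At every chamber, these three terms together thus contribute
\[
\lesssim q^{1-3n/2}\sum_jq^j\|u_j\|\sum_iq^i\|v_i\|\lesssim q^{h+1-n}w=\sqrt\eta\,w\le\varepsilon w.
\]
On the other hand, the average of $|\Psi\Phi|$ over $G$ is at least $\theta w/2$. Hence
\begin{equation}\label{eq:three}
w\lesssim\varepsilon w+T+T',
\end{equation}
where, with $B=\sum_j[j]\,|\bar u_j|$,
\[
T=\sum_P\Bigl(\sum_j\alpha_j(P)|u_j(P)|\Bigr)\Bigl(\sum_i[i]\,|\bar v_i(P)|\Bigr),\qquad
T'=\sum_HB(H)\sum_i\alpha_i(H)|v_i(H)|.
\]

\underline{Step 2.} We bound $T$. By \eqref{eq:N} we have $[i]\,|\bar v_i|=[i]q^{n-1-i}|r_i|/[n-1]\le|r_i|$. So by Lemma \ref{L:Phi}(b), the second bracket is $O(1)$, and it is $O(\varepsilon)$ unless $P$ is big. The sum of the first bracket over all points is at most
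\[
\sum_j\Bigl(\|e_j\|^2/p_j+\sum_P|e_j(P)|\Bigr)\le w+2\sum_j[j]\lesssim w.
\]
Now $p_j$ is the mean of $\alpha_j$, so it also obeys the bound \eqref{eq:alpha}. For a single point, the first bracket is therefore
\[
\lesssim\sum_j\min\bigl(w^2p_j,\ \delta^{3/2}w^{1/2}p_j^{-1/2}\bigr)\lesssim\delta w,
\]
as one sees by splitting the sum at $p_j=\delta/w$. Thus $T\lesssim(\varepsilon+\delta/\varepsilon)w\lesssim\varepsilon w$.

\underline{Step 3.} We bound $T'$. We have $[j]\bar u_j=([n]/[n-1])Ne_j$. Hence $B(H)\lesssim q^h$ for all $H$, and
\[
\|B\|\lesssim q^{n/2}\sum_j\|e_j\|\lesssim q^{h/2}\sqrt w .
\]
By \eqref{eq:alpha} and Lemma \ref{L:Phi}(b), a single hyperplane contributes $\lesssim q^h\delta^{3/4}(wp_h)^{1/4}$ to $T'$. This is $\lesssim\delta^{3/4}w$, because $q^{4h}p_h\le q^{3n/2}\lesssim w^3$. So the big hyperplanes contribute $\lesssim\delta^{3/4}w/\varepsilon\le\sqrt\varepsilon\,w$.

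Fix $i$, and consider the terms with this index and with $H$ not big. We estimate their sum in two ways. First, $\alpha_i(H)\le\varepsilon$ and $\|v_i\|^2\lesssim q^{-i}w$, so the sum is at most $\varepsilon\|v_i\|\|B\|\lesssim\varepsilon q^{(h-i)/2}w$. Second, $|v_i|\lesssim1$ and $\sum_H\alpha_i(H)^2=\|e_i'\|^2+p_i[i]\lesssim p_iw$, so the sum is $\lesssim\sqrt{p_iw}\,\|B\|\lesssim q^{(i-h)/2}w$. Since
\[
\sum_{k\ge0}\min(\varepsilon q^{k/2},q^{-k/2})\lesssim\sqrt\varepsilon,
\]
we obtain $T'\lesssim\sqrt\varepsilon\,w$. Now \eqref{eq:three} gives $1\lesssim\sqrt\varepsilon$.
\end{proof}

\begin{prop}\label{P:thin}
Let $K\ge1$, and let $M$ be an independent set with $\mu(M\cap Z)\le K\eta$ for all shells $Z$. Then $\mu(M)\lesssim K\eta n\log q$.
\end{prop}
\begin{proof}
For $\emptyset\ne R\subseteq M$, let $\rho(R)$ be the maximum of $Q(G)/\mu(G)$ over the non-empty subsets $G$ of $R$. Put $\rho(\emptyset)=0$. By \eqref{eq:Q} we have $\rho(R)\ge\mu(R)$. A chamber lies in at most $2q^n$ stars, so $\rho(R)\le2q^n$. We show that every non-empty $R\subseteq M$ has a subset $Y$ with
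\[
\mu(Y)\lesssim K\eta\qquad\text{and}\qquad\rho(R\setminus Y)\le\rho(R)/2.
\]
This suffices: after $O(n\log q)$ such removals, what is left of $M$ has density at most $q^{-n}$.

Put $\tau=\rho(R)$, and let $Y\subseteq R$ be maximal subject to $Q(Y)\ge\tau\mu(Y)/2$. For disjoint sets we have $Q(Y\cup G)\ge Q(Y)+Q(G)$. Maximality therefore gives $\rho(R\setminus Y)\le\tau/2$.

To bound $\mu(Y)$ we may assume that $\mu(Y)\ge2q^{1-n}$. Write $Q_0(G)=\mu(G)^2w_0$, with $w_0$ computed for $G$. This is the value at $\one_G$ of the positive semidefinite quadratic form
\[
f\mapsto\sum_{j\le h}\sum_P\ip f{\one_{S_j(P)}-p_j}^2/p_j .
\]
By \eqref{eq:Q} and Lemma \ref{L:Phi}, we have $Q(Y)\lesssim\mu(Y)^2w$, with $w$ computed for $Y$. After dualizing if necessary, it follows that $Q_0(Y)\ge4\theta\tau\mu(Y)$ for an absolute constant $\theta>0$.

Choose $G\subseteq Y$ to maximize $Q_0(G)-2\theta\tau\mu(G)$. Then $\tau\mu(G)\ge Q(G)\ge Q_0(G)\ge2\theta\tau\mu(Y)$, so $\mu(Y)\lesssim\mu(G)$. Deleting a chamber $x$ from $G$ decreases $Q_0(G)$ by at most $2\mu(\{x\})\mu(G)\Psi(x)$. By the choice of $G$, the decrease is at least $2\theta\tau\mu(\{x\})$. So $G$ satisfies condition (ii) of Lemma \ref{L:key}, and it satisfies (i) by the definition of $\tau$. That lemma gives $\mu(G)<\eta/\delta$ or $\delta\mu(G)<K\eta$. In both cases $\mu(Y)\lesssim K\eta$.
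\end{proof}

\section{Proof of Theorem \ref{T:main}}

It remains to arrange the shells on which $M$ is large. If $Z$ or $Z_t$ is a shell, we write $S$ or $S_t$ for the star with the same center and level.

\begin{lemma}\label{L:two}
Let $Z=Z_j(X)$ be a shell with $q^{j-1}\ge4$. Let $Z_1,\dots,Z_m$ be shells with distinct levels $j_t$ and with centers $X_t\ne X$. Suppose that
\[
G\subseteq Z\setminus\bigcup_tS_t^*,\qquad G'\subseteq\Bigl(\bigcup_tZ_t\Bigr)\setminus S^*,
\]
and that no chamber of $G$ is opposite to a chamber of $G'$. Then $\mu(G)\mu(G')\lesssim q^{2-2n}$.
\end{lemma}
\begin{proof}
Partition $G'$ into sets $G_t\subseteq Z_t$. Put $g=\one_G$, $g_t=\one_{G_t}$, $g^\circ=g-E_Xg$ and $g_t^\circ=g_t-E_{X_t}g_t$. Since $\ip g{Ag_t}=0$, we have
\[
-\ip{g^\circ}{Ag_t^\circ}=\ip{AE_Xg}{g_t}+\ip g{AE_{X_t}g_t}-\ip{AE_Xg}{E_{X_t}g_t}.
\]
Here $E_Xg=\mu(G)\one_Z/\mu(Z)$, and similarly for $g_t$. Put $\beta_t=(1-q^{-n})\mu(G)\mu(G_t)$. By Lemma \ref{L:A}, each of the first two inner products on the right is at least $\beta_t$. By Lemmas \ref{L:A} and \ref{L:overlap}, the third is at most
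\[
\beta_t\Bigl(1+\frac{\mu(Z_t\cap S_{n-j+1}(X))}{(q-1)\mu(Z_t)}\Bigr)\le\beta_t\Bigl(1+\frac{q^{2-j}}{q-1}\Bigr)\le\frac32\beta_t .
\]
Hence $\mu(G)\mu(G')\lesssim\bigl|\sum_t\ip{g^\circ}{Ag_t^\circ}\bigr|$.

The function $g^\circ$ has mean zero, and the $L_2$-component of $\sum_tg_t^\circ$ is that of $\one_{G'}$. By Lemmas \ref{L:spectrum} and \ref{L:star}, the absolute value above is therefore at most
\[
q^{-n/2}(q+1)\sum_t\sqrt{p_jp_{j_t}\mu(G)\mu(G_t)}+q^{1-n}\sqrt{\mu(G)\mu(G')}.
\]
The levels $j_t$ are distinct, so $\sum_tp_{j_t}\le2p_h\le2q^{-n/2}$. By the Cauchy--Schwarz inequality, the whole expression is $\lesssim q^{1-n}\sqrt{\mu(G)\mu(G')}$.
\end{proof}

Let $K$ be a real number that exceeds a sufficiently large absolute constant. Given an independent set $M$, call a shell $Z$ \emph{heavy} if $\mu(M\cap Z)>K\eta$. The implied constants below do not depend on $K$.

\begin{prop}\label{P:heavy}
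The heavy shells $Z_t=Z_{j_t}(X_t)$, $1\le t\le m$, can be numbered so that $j_1<\dots<j_m$. Moreover, the following hold.
\begin{enumerate}[\rm (a)]
\item $q^{j_t-1}>K$ for all $t$.
\item For every $s$, the chambers of $M$ in $\bigcup_{t>s}Z_t$ that are not in $S_s^*$ have density $O(\eta)$.
\item The cascade $\mathcal C$ of $S_1,\dots,S_m$ satisfies $\mu(M\setminus\mathcal C)\lesssim K\eta n\log q$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from $q^{j_t-n}\ge\mu(Z_t)>Kq^{1-n}$. If $X_s\ne X_t$, then Lemma \ref{L:overlap} gives
\begin{equation}\label{eq:costar}
\mu(Z_s\cap S_t^*)\le q^{1-j_t}p_{j_s}\le q^{j_s-j_t}\eta .
\end{equation}
Suppose that two heavy shells $Z_s$ and $Z_t$ have the same level. Then both $(M\cap Z_s)\setminus S_t^*$ and $(M\cap Z_t)\setminus S_s^*$ have density at least $(K-1)\eta$. For large $K$ this contradicts Lemma \ref{L:two}. So the levels are distinct.

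For (b), let $I$ be the set of indices $t>s$ with $X_t\ne X_s$. The other shells $Z_t$ with $t>s$ lie in $S_h(X_s)\subseteq S_s^*$. By \eqref{eq:costar}, the set $G=(M\cap Z_s)\setminus\bigcup_{t\in I}S_t^*$ has density at least $(K-1)\eta$. Now apply Lemma \ref{L:two} to $G$ and $G'=(M\cap\bigcup_{t\in I}Z_t)\setminus S_s^*$.

By (b), the part of $M\cap\bigcup_tZ_t$ outside $\mathcal C$ has density $O(h\eta)$. Proposition \ref{P:thin} applies to $M\setminus\bigcup_tZ_t$, and (c) follows.
\end{proof}

Fixing $K$, we obtain Theorem \ref{T:main}(a). If $\mu(M)>C\eta n\log q$ with $C$ large, then there is a heavy shell. A collineation preserving $M$ permutes the heavy shells and preserves their levels, so it fixes $X_1$. This proves Theorem \ref{T:main}(b).

\section{Flags of arbitrary type}

In this section we prove Theorem \ref{T:flags}. We identify a set of flags of type $J$ with the set of all chambers that contain one of its flags. This preserves densities. It takes independent sets of $\Gamma_J$ to independent sets of $\Gamma$, since the members of opposite chambers are pairwise in general position.

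Let $M$ be independent in $\Gamma_J$. If $a<b$ and $P$ is a point, then $M$ occupies the same proportion of each of the sets $Z_k(P)$ with $a<k\le b$. This is because the type $J$ prescribes no subspace strictly between $x_a$ and $x_b$.

\begin{lemma}\label{L:levels}
A heavy shell of $M$ has level at most $a$ if its center is a point, and level at most $n-b$ if its center is a hyperplane.
\end{lemma}
\begin{proof}
By duality it suffices to consider a point $P$, and we may assume that $a<n/2<b$. By Lemma \ref{L:quotient}, the flags of $M$ in $S_b(P)\setminus S_a(P)$ map to an independent set of type $J'$ in $V/P$. Lemma \ref{L:spectrum}, applied in $V/P$, shows that the common proportion above is at most $q^{(1-n)/2}$. For $a<j\le h$ we get $\mu(M\cap Z_j(P))\le q^{h-n}q^{(1-n)/2}<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flags}]
(a) By Proposition \ref{P:heavy} and Lemma \ref{L:levels}, we have $\mu(M)\le\sum_{j\le c}p_j+O(\eta n\log q)$.

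(b) We use induction on $n$, and by duality we assume that $a+b\ge n$, so $c=a$. Fix a large absolute constant $K$, and then take $C$ large in terms of $K$. Let $M$ be a largest independent set of $\Gamma_J$, so that $\mu(M)\ge d(J)\ge p_a$. The hypothesis gives $\eta n\log q\le q^{a-n}/C$. In the notation of Proposition \ref{P:heavy}, we therefore have $\mu(M\setminus\mathcal C)\le p_a/4$. In particular $m\ge1$, and $j_m\le a$ by Lemma \ref{L:levels}.

\underline{Step 1.} We show that all heavy shells have the same center. Otherwise, let $s$ be the largest index with $X_s\ne X_m$. By Proposition \ref{P:heavy}(b) and \eqref{eq:costar},
\[
K\eta<\mu(M\cap Z_m)\le q^{j_m-j_s}\eta+O(\eta).
\]
So $q^{j_m-j_s}\ge K/2$, and hence $p_{j_s}\le2p_a/K$. The cascade lies in $S_1\cup\dots\cup S_s\cup(S_m\cap S_s^*)$. By Lemma \ref{L:overlap} and Proposition \ref{P:heavy}(a),
\[
\mu(\mathcal C)\le2p_{j_s}+q^{1-j_s}p_a\le5p_a/K .
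\]
This gives $\mu(M)<p_a$, a contradiction.

It follows that $\mathcal C\subseteq S_m$, so $\mu(M\cap S_m)\ge3p_a/4$. As $p_{a-1}\le p_a/2$, we have $j_m=a$. If $X_m$ is a hyperplane, then $a=n-b$ by Lemma \ref{L:levels}, and we pass to the dual space. So there is a point $P$ such that $Y=S_a(P)\setminus M$ has density at most $p_a/4$.

\underline{Step 2.} Put $R=M\setminus S_{n-a}(P)$ and $g=\one_Y$. No chamber of $R$ is opposite to a chamber of $S_a(P)\setminus Y$. So Lemma \ref{L:A} gives $Ag=q^{a-n}$ on $R$. The same lemma gives $AE_Pg\le2\mu(Y)\le q^{a-n}/2$ everywhere. By Lemmas \ref{L:spectrum} and \ref{L:star},
\[
\tfrac14q^{2a-2n}\mu(R)\le\|A(g-E_Pg)\|_\Delta^2\le\bigl(q^{-n}(q+1)p_a+q^{2-2n}\bigr)\mu(Y).
\]
Hence $\mu(R)\lesssim q^{1-a}\mu(Y)$. Since $q^{a-1}\ge C$, we get $\mu(R)\le\mu(Y)/4$.

\underline{Step 3.} If $a=b$, then $M\setminus S_a(P)=R$. If $a+b>n$, then $R$ contains both $M\setminus S_b(P)$ and $M\cap Z_b(P)$. The latter set is at least half of $(M\cap S_b(P))\setminus S_a(P)$, so $\mu(M\setminus S_a(P))\le2\mu(R)$. In both cases $\mu(M)\le p_a-\mu(Y)/2$. Thus $Y$ and $R$ are empty, and $M=S_a(P)$.

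Finally, let $a+b=n$ and $a<b$. The flags of $M$ in $S_b(P)\setminus S_a(P)$ map to an independent set $M'$ of type $J'$ in $V/P$. The type $J'$ has the same parameter $c$, so the induction hypothesis applies to it. We obtain
\[
\mu(M)\le p_a-\mu(Y)+\mu(R)+(p_b-p_a)d(J')\le d(J)-\tfrac34\mu(Y).
\]
Since $\mu(M)\ge d(J)$, equality holds throughout. So $Y$ and $R$ are empty, $M'$ is standard, and $M$ contains the full preimage of $M'$. Hence $M$ is standard.

(c) For $c\ge2$ we have $d(J)\le2q^{c-n}$. This is clear if $a+b\ne n$ or $a=b$. Otherwise it follows by induction from $d(J)\le q^{c-n}+q^{-c}d(J')$. If $1,n-1\in J$, then Example \ref{E:chain} is an independent set of $\Gamma_J$. Its density is at least $(n-1)q^{1-n}/4$, which exceeds $2q^{c-n}$ when $n>8q^{c-1}+1$.
\end{proof}

\end{document}
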